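# Soft graviton theorem on the horizon of a rotating black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading soft graviton theorem on the horizon of a non-extremal Kerr or Kerr–(anti-)de Sitter black hole, exactly in the spin, for processes that begin and end with a stationary black hole. The soft pole lies at the superradiant threshold $\omega=m\Omega_H$. In each spheroidal harmonic, its residue is the hard charge of an explicit near horizon symmetry divided by a quadratic polynomial in the angular eigenvalue. The Ward identity is derived from the Einstein equations, without a regulator or a modified stress tensor. The correspondence between soft modes and symmetries extends to non-degenerate vacuum Killing horizons in any dimension, provided the stationary solutions are labelled by their charges. Hard gravitons obey the same law at second order. This gives the nonlinear horizon memory, including a parameter-free formula for a magnetic octupole recently found numerically.

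## 1 Introduction

Weinberg's soft graviton theorem, gravitational memory and supertranslation invariance are three forms of one statement about null infinity [1–3]. A black hole supplies another null boundary, with its own supertranslations and superrotations [4]. Hawking, Perry and Strominger proposed that the associated charges are carried by soft gravitons on the horizon [5]. To make this quantitative, one needs to know which soft gravitons a given process leaves there.

Following the gauge theory analysis of [6], Mao, Zhang and Zhou obtained a soft graviton theorem on the Schwarzschild horizon from a supertranslation Ward identity [7]. They postulate the Ward identity, select fall-off conditions and a modified stress tensor that reproduce the form of the charge at null infinity, and arrive at a soft factor containing a near horizon regulator. Zhang extended this approach to Schwarzschild–de Sitter spacetimes in higher dimensions, using spherical modes [8]. Related developments are in [9].

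On the classical side, Rahman and Wald defined a memory tensor for the event horizon and found no apparent relation between it and the horizon supertranslation fluxes [10]. The result closest to ours is that of Cipriani, Donnay, Heissenberg and Herres [11]. They computed this tensor for a particle plunging into a Schwarzschild black hole, identified it as a superrotation plus an area increase, and related its magnetic part to a charge balance law. They also anticipated a nonlinear counterpart, which Du et al. then found numerically [12]. These explicit results all rely on a spherically symmetric background. We know of no corresponding theorem for a rotating horizon.

Here we remove the restriction to spherical symmetry. The main difficulty is that the charges at the far ends of the horizon cannot be discarded, because the final black hole is superrotated relative to the initial one. We show that these charges can be absorbed into the soft term. Every component of the memory then equals the flux of a unique symmetry, up to the incoming soft contribution; this is Eq. (3.5). For Kerr–(A)dS we find that symmetry in closed form, which gives the soft theorem (3.17), (3.18). Only the hard particles that cross the horizon contribute, although others may escape to infinity. At zero spin we recover [11]. At second order we explain the amplitude scaling of the magnetic memory in [12] and reproduce the size of its quadratic part.

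Several ingredients are known. We use the Raychaudhuri and Damour equations [13], their interpretation as conservation laws for near horizon charges [14], and the intrinsic characterization of type D horizons [15]. The new steps are the solvability argument of Section 3.1 and the operator identity (3.11).

Section 2 sets up the linearized theory and its charges. Section 3 derives the soft theorem and its consequences, and Section 4 discusses its scope. The operator identity is proved in the Appendix.

## 2 Linearized theory on a Killing horizon

The background solves the vacuum Einstein equations in $d\ge4$ dimensions with cosmological constant $\Lambda$. It has a Killing field $\chi$ with a bifurcate horizon of surface gravity $\kappa>0$. The bifurcation surface $B$ is closed and connected, and the branches $\mathcal H^\pm$ bound the exterior to the future and to the past. We set $8\pi G=1$ and couple the perturbation to a conserved stress tensor $T_{\mu\nu}$.

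We use Newman–Unti (Gaussian null) coordinates adapted to the horizons of the *perturbed* spacetime, which are taken to meet smoothly at $B$. The coordinates $x^A$ are constant along the generators. On each branch, $e^{\kappa s}$ is an affine parameter vanishing at $B$, and the two affine tangents have constant scalar product on $B$. Thus $B$ lies at $s=-\infty$ and the far end of each branch at $s=+\infty$. The generator $\ell=\partial_s$ obeys $\nabla_\ell\ell=\kappa\ell$. In the background $\ell=\pm\chi$, with $s=v$ on $\mathcal H^+$ and $s=-u$ on $\mathcal H^-$.

A cut of constant $s$ carries a metric $q_{AB}$, with derivative $D_A$, and a rotation one-form $\beta_A=\mp n_\mu\nabla_A\ell^\mu$. Here $n$ is the second null normal, with $n\cdot\ell=-1$. With this choice of sign both branches induce the same pair $(q,\beta)$ on $B$. In terms of $\Theta_{AB}=\frac12\partial_sq_{AB}$ and its trace $\Theta$, the Raychaudhuri and Damour equations are [13]

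$$
\begin{aligned}
\partial_s\Theta-\kappa\Theta+\Theta_{AB}\Theta^{AB}&=-T_{ss},\\
\pm(\partial_s\beta_A+\Theta\beta_A)&=D_A\Theta-D^B\Theta_{AB}+T_{sA}.
\end{aligned}\tag{2.1}
$$

From now on $q$, $\beta$ and $D$ refer to the background. The perturbations are $h_{AB}=\delta q_{AB}$ and $b_A=\delta\beta_A$, and we write $\tau=\frac12q^{AB}h_{AB}$. Linearizing (2.1) gives

$$
\begin{aligned}
(\partial_s-\kappa)\partial_s\tau&=-T_{\mu\nu}\chi^\mu\chi^\nu,\\
\partial_s(b_A+\tau\beta_A)&=\pm\partial_s\left(D_A\tau-\tfrac12D^Bh_{AB}\right)+\chi^\mu T_{\mu A}.
\end{aligned}\tag{2.2}
$$

The trace-free part of $h_{AB}$ is the radiative field. We denote the change of $h_{AB}$ along each branch by

$$
\mathcal M^\pm_{AB}=h_{AB}\big|_{s=+\infty}-h_{AB}\big|_B .\tag{2.3}
$$

When the early horizon is stationary, $\mathcal M^+$ is twice the memory tensor of [10].

### 2.1 Near horizon symmetries

The gauge is preserved by transformations which on the horizon take the form

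$$
\xi=F(x)\,\chi+Y^A(x)\,\partial_A,\qquad \delta_\xi h=\mathcal L_Yq,\qquad \delta_\xi b=\mathcal L_Y\beta+\kappa\,dF.\tag{2.4}
$$

These are the supertranslations and superrotations of [4]. They leave $\mathcal M^\pm$ invariant. We write $\mathfrak g$ for the finite-dimensional space of those $\xi$ with $\delta_\xi h=\delta_\xi b=0$. It always contains $\chi$.

### 2.2 Stationary solutions

The background belongs to a family of stationary black holes with parameters $z$. We call data on a cut *stationary* if they describe a nearby member of the family in an arbitrary frame:

$$
h=\delta_zq+\mathcal L_Xq,\qquad b=\delta_z\beta+\mathcal L_X\beta+df,\tag{2.5}
$$

for some variation $\delta z$, vector field $X$ and function $f$.

Our main example is Kerr–(A)dS, with mass parameter $M>0$, spin parameter $a$ and horizon radius $r$. They are related by $2Mr=(r^2+a^2)(1-\Lambda r^2/3)$. Let $x=\cos\theta$ and let $\varphi$ be the corotating azimuth. Define

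$$
\begin{gathered}
\alpha=\frac{\Lambda a^2}{3}>-1,\qquad y=\frac{r^2+a^2}{1+\alpha}\,\varphi,\qquad \Omega_H=\frac{a(1+\alpha)}{r^2+a^2},\\
\zeta=r-iax,\qquad \Sigma=\zeta\bar\zeta,\qquad w=(1-x^2)(1+\alpha x^2),\qquad P=\frac w\Sigma .
\end{gathered}\tag{2.6}
$$

Here $\Omega_H$ is the angular velocity in the Boyer–Lindquist frame. With a prime denoting $\partial_x$, the horizon metric satisfies

$$
q=\frac{dx^2}{P}+P\,dy^2,\qquad P'=-\frac{2\Lambda}{3}x-\frac{4Mrx}{\Sigma^2}.\tag{2.7}
$$

We use the usual $(\theta,\varphi)$ orientation and write $\operatorname{curl}\beta=\epsilon^{AB}D_A\beta_B$. The Gauss curvature $K=-P''/2$ and the rotation form combine into the Coulombic Weyl scalar [15]:

$$
\Psi\equiv K-i\operatorname{curl}\beta-\frac\Lambda3=\frac{2M}{\zeta^3}.\tag{2.8}
$$

This fixes $\beta$ up to a supertranslation. We choose the cuts so that

$$
\beta=\frac Ma\left[\frac{r^2-a^2}{(r^2+a^2)^2}-\frac{r^2-a^2x^2}{\Sigma^2}\right]dy,\tag{2.9}
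$$

which tends to zero as $a\to0$. The angular momentum is $J=-\int\beta_\varphi\,dA$.

### 2.3 Surface charges

The near horizon charge is $\int(\kappa F+Y\cdot\beta)\,dA$ [4]. Its linearization on a cut is

$$
Q_\xi[h,b]=\int\left(\rho\,\tau+Y^Ab_A\right)dA,\qquad \rho\equiv\kappa F+Y^A\beta_A .\tag{2.10}
$$

Only generators with $D_AY^A=0$ will be needed, and we restrict to them. Write $\langle t,h\rangle=\int t^{AB}h_{AB}\,dA$ and $(DY)^{AB}=D^{(A}Y^{B)}$. The expansion $\partial_s\tau$ vanishes at $B$ by smoothness. If it also vanishes at the far end, integrating (2.2) gives

$$
Q^\pm_\xi-Q^B_\xi=\pm\tfrac12\langle DY,\mathcal M^\pm\rangle-H^\pm_\xi,\qquad
H^\pm_\xi=-\int_{\mathcal H^\pm}T_{\mu\nu}\chi^\mu\xi^\nu\,ds\,dA,\tag{2.11}
$$

where $Q^\pm_\xi$ is the charge at the far end of $\mathcal H^\pm$. The two terms on the right are the soft and hard parts of the flux. For point particles, $H^\pm_\xi=\sum_j\xi\cdot p_j$, evaluated where they cross $\mathcal H^\pm$.

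We say that the stationary family is *labelled by its charges* if the map

$$
\delta z\longmapsto\big(\xi\mapsto Q_\xi[\delta_zq,\delta_z\beta]\big)\in\mathfrak g^*\tag{2.12}
$$

is bijective. For Kerr with $a\neq0$, $\mathfrak g$ is spanned by $\chi$ and $\partial_\varphi$. The charges are $\kappa\,\delta A$ and $-\delta J$, so bijectivity follows from the first law. For Schwarzschild in any dimension it holds once all components of the angular momentum are counted among the parameters. The explicit Kerr–(A)dS calculation will not use this condition.

## 3 Soft graviton theorem on the horizon

### 3.1 Fall-off conditions and Ward identity

We impose two conditions.

1. The components of $\chi^\mu T_{\mu\nu}$ tangent to $\mathcal H^\pm$ are integrable along the generators.
2. At each far end the expansion vanishes and $(h,b)$ tends to stationary data.

The second condition says that the black hole starts in equilibrium and returns to equilibrium. It does not prescribe the final parameters or the final frame. For point particles, the limits are understood as distributions in $x^A$; below they are only paired with smooth fields.

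The charge $Q^B_\xi$ is common to both branches. Eliminating it from (2.11) gives the Ward identity

$$
Q^+_\xi-Q^-_\xi=\tfrac12\langle DY,\mathcal M^++\mathcal M^-\rangle-H^+_\xi+H^-_\xi .\tag{3.1}
$$

The left side depends on the unknown final frame, so this is not yet a soft theorem. It becomes one through the following fact.

*Suppose the family is labelled by its charges. For every smooth symmetric tensor $t^{AB}$ on $B$ there is a unique smooth $\xi$ with $D_AY^A=0$ such that*

$$
Q_\xi[h,b]=\left\langle t+\tfrac12DY,\,h\right\rangle\quad\text{for all stationary data.}\tag{3.2}
$$

To prove this, we consider the three kinds of terms in (2.5). The exact form $df$ contributes to neither side. For the terms containing $X$ we have $\tau=D\cdot X$, and Cartan's formula gives

$$
Q_\xi[\mathcal L_Xq,\mathcal L_X\beta]=\int\big[\rho\,D\cdot X+d\beta(X,Y)\big]dA .
$$

Hence (3.2) holds for every $X$ if and only if

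$$
D^BD_{(A}Y_{B)}+(d\beta)_{AB}Y^B-D_A\rho=-2D^Bt_{AB},\qquad D_AY^A=0.\tag{3.3}
$$

This is a Stokes system, with pressure $\rho$ and a Coriolis force due to the rotation.

On divergence-free vector fields of Sobolev class $H^1$, its weak form is $\mathsf a(X,Y)=-2\langle t,DX\rangle$ for all $X$, where

$$
\mathsf a(X,Y)=\int\left[D_{(A}X_{B)}D^{(A}Y^{B)}-d\beta(X,Y)\right]dA .
$$

The Coriolis term is antisymmetric. Therefore, with $R_{AB}$ the Ricci tensor of $q$,

$$
\mathsf a(X,X)=\int\left|D_{(A}X_{B)}\right|^2dA=\frac12\int\left(D_AX_BD^AX^B-R_{AB}X^AX^B\right)dA.\tag{3.4}
$$

The last expression shows that $\mathsf a$ becomes coercive when a multiple of the $L^2$ product is added. By the Lax–Milgram and Rellich theorems the Fredholm alternative applies. A solution thus exists if the source annihilates every $X$ with $\mathsf a(X,\cdot)=0$. By (3.4) such an $X$ is a Killing field, so $\langle t,DX\rangle=0$ for any $t$. There is no obstruction, however fast the horizon rotates.

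A one-form that annihilates all divergence-free fields is exact. This supplies $\rho$, and hence $F=(\rho-Y\cdot\beta)/\kappa$. The divergence of (3.3) is

$$
D^2\rho=D^A\left[R_{AB}Y^B+(d\beta)_{AB}Y^B+2D^Bt_{AB}\right].
$$

If $Y\in H^N$, this gives $\rho\in H^{N+1}$. Since $2D^BD_{(A}Y_{B)}=D^2Y_A+R_{AB}Y^B$, Eq. (3.3) then gives $Y\in H^{N+2}$. The solution is therefore smooth.

A solution of the homogeneous system has $Y$ Killing, by (3.4). The remaining equation is $i_Yd\beta+d\rho=0$, that is, $\mathcal L_Y\beta+\kappa\,dF=0$. So (3.3) determines $\xi$ exactly up to an element of $\mathfrak g$. Adding such an element leaves $DY$ unchanged. By the bijectivity of (2.12), exactly one choice makes (3.2) hold for the variations $\delta z$ as well. This completes the proof.

With this $\xi$, the left side of (3.1) equals $\langle t+\frac12DY,\mathcal M^+-\mathcal M^-\rangle$. We obtain the general form of the soft theorem:

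$$
\boxed{\;\langle t,\mathcal M^+\rangle-\langle t+DY,\mathcal M^-\rangle=-\left(H^+_\xi-H^-_\xi\right).\;}\tag{3.5}
$$

Since $t$ is arbitrary, the incoming memory and the hard fluxes determine every component of the outgoing memory.

If the data at $B$ are themselves stationary, as for an initially undisturbed black hole, the past branch is not needed. Applying (3.2) at the two ends of $\mathcal H^+$ gives $\langle t,\mathcal M^+\rangle=-H^+_\xi$.

### 3.2 An invariant charge aspect for Kerr–(A)dS

To find $\xi$ explicitly, we construct a local expression that vanishes on all stationary data.

Take the dyad $e=\sqrt P\,\partial_x-\frac{i}{\sqrt P}\,\partial_y$, with $e\cdot\bar e=2$, and put $\eth=e^AD_A$ and $\bar\eth=\bar e^AD_A$. The radiative field is $\eta=\frac12h_{AB}e^Ae^B$. On a field of spin weight $j$ proportional to $e^{im\varphi}=e^{iky}$,

$$
\eth=P^{\frac{1+j}2}L_+P^{-\frac j2},\qquad \bar\eth=P^{\frac{1-j}2}L_-P^{\frac j2},\qquad L_\pm=\partial_x\pm\frac kP .\tag{3.6}
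$$

In particular $\eth^2=PL_+^2$ on scalars and $\bar\eth^2=L_-^2P$ on spin weight two. We abbreviate $\nu=ak=m\Omega_H$.

Let $\hat h$ be the trace-free part of $h$. We have $\delta K=\frac12D^AD^B\hat h_{AB}-(\frac12D^2+K)\tau$ and $\bar\eth^2\eta=D^AD^B\hat h_{AB}+i\operatorname{curl}\operatorname{div}h$. The variation of the definition in (2.8) is therefore

$$
\delta\Psi=\tfrac12\bar\eth^2\eta-\left(\tfrac12D^2+\Psi+\tfrac\Lambda3\right)\tau-i\operatorname{curl}\left(b+\tfrac12\operatorname{div}h\right).\tag{3.7}
$$

Now let $W_{AB}$ be the trace-free Hessian of $(\Psi/2M)^{-1/3}$, with $M$ held at its background value. On every Kerr–(A)dS horizon this function is linear in $x$, and $\eth^2x=\bar\eth^2x=0$. So $W_{AB}$ vanishes on the whole family, which is the type D equation of [15]. It is also covariant, and depends on $\beta$ only through $d\beta$. It follows that $\delta W_{AB}=0$ on all stationary data (2.5).

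For general data, the variation of the function is $-\zeta^4\delta\Psi/6M$. The variation of the trace-free Hessian operator, applied to $\zeta=r-iax$, is obtained from

$$
\begin{aligned}
e^Ae^B\,\delta\Gamma^C_{AB}\,\partial_Cx&=\tfrac12\sqrt P\,(\eth-\bar\eth)\eta+\eth x\,\eth\tau=-i\partial_y\eta-P'\eta+\eth x\,\eth\tau,\\
\tfrac12e^Ae^Bh_{AB}\,D^2x&=P'\eta .
\end{aligned}
$$

Both terms enter $\delta W$ with coefficient $ia$. Hence

$$
\mathcal Z\equiv-12M\,e^Ae^B\delta W_{AB}=2\eth^2(\zeta^4\delta\Psi)-12Ma\left(\partial_y\eta+i\,\eth x\,\eth\tau\right).\tag{3.8}
$$

Inserting (3.7), and using $\zeta^4\Psi=2M\zeta$ and $\eth^2\zeta=0$, we find

$$
\begin{aligned}
\mathcal Z={}&\left(\eth^2\zeta^4\bar\eth^2-12Ma\,\partial_y\right)\eta-4M\zeta^2\,\eth\!\left(\zeta^{-1}\eth\tau\right)\\
&-\eth^2\left\{\zeta^4\left[2i\operatorname{curl}\left(b+\tfrac12\operatorname{div}h\right)+\left(D^2+\tfrac{2\Lambda}3\right)\tau\right]\right\}.
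\end{aligned}\tag{3.9}
$$

### 3.3 Mode expansion

The fourth order operator acting on $\eta$ in (3.9) can be diagonalized. For each $m$, consider the real Sturm–Liouville operator

$$
\hat\lambda=-wL_+w^{-1}L_-w+6a\nu x+6\alpha x^2.\tag{3.10}
$$

Its regular eigenfunctions $S_{lm}(x)$, with $l\ge\max(2,|m|)$, are real and complete. We normalize them by $\int S_{lm}^2\,dA=1$ and call the eigenvalues $\lambda_{lm}$. For $\Lambda=0$ they are Teukolsky's spheroidal harmonics of spin weight two at the frequency $\omega=m\Omega_H$ [16]. For $a=0$, $\lambda_{lm}=(l-1)(l+2)$.

The Appendix proves that, on fields proportional to $e^{im\varphi}$,

$$
\frac{\bar\zeta}{\zeta}\left(\eth^2\zeta^4\bar\eth^2-12iM\nu\right)\frac{\bar\zeta}{\zeta}=C(\hat\lambda),\tag{3.11}
$$

where

$$
C(\lambda)=\lambda(\lambda+2-2\alpha)+12\alpha-12\nu^2r^2-4i\nu\,(2r\lambda+3M).\tag{3.12}
$$

We write $C_{lm}=C(\lambda_{lm})$ and introduce

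$$
\varepsilon_{lm}=\frac{\bar\zeta}\zeta S_{lm}e^{im\varphi},\qquad
\tilde\varepsilon_{lm}=\frac{\bar\zeta}\zeta S_{lm}e^{-im\varphi},\qquad
\eta_{lm}=\int\bar\varepsilon_{lm}\,\eta\,dA.\tag{3.13}
$$

Because $\bar\zeta/\zeta$ is a phase, the $\varepsilon_{lm}$ form an orthonormal basis of spin weight two. The $\tilde\varepsilon_{lm}$ have spin weight $-2$ and will serve as test functions.

The graviton on $\mathcal H^+$ is expanded as

$$
\eta=\sum_{lm}\varepsilon_{lm}\int_0^\infty\frac{d\tilde\omega}{2\pi}\left[a_{lm}(\tilde\omega)e^{-i\tilde\omega v}+a'^{\dagger}_{lm}(\tilde\omega)e^{i\tilde\omega v}\right],\tag{3.14}
$$

where $a$ and $a'$ annihilate the two helicities. The field $\eta/2$ is canonically normalized, so $[a_{lm}(\tilde\omega),a^\dagger_{lm}(\tilde\omega')]=(4\pi/\tilde\omega)\,\delta(\tilde\omega-\tilde\omega')$. Since $\varphi$ corotates, the Boyer–Lindquist frequency of $a_{lm}$ is $\omega=\tilde\omega+m\Omega_H$.

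Put $\eta^\pm=\frac12\mathcal M^\pm_{AB}e^Ae^B$. The Fourier transform of $\partial_v\eta_{lm}$ is $-i\tilde\omega\,a_{lm}$. When the shear $\partial_v\eta$ is integrable, the memory is therefore the residue of the soft pole: $\tilde\omega\,a_{lm}\to i\eta^+_{lm}$ as $\tilde\omega\to0^+$.

### 3.4 Soft graviton theorem in frequency space

Define the scalar

$$
\Phi_{lm}=\zeta^4\eth^2\tilde\varepsilon_{lm}=e^{-im\varphi}\,\zeta^4L_-^2\!\left(\frac{wS_{lm}}{\zeta^2}\right),
$$

where $L_-$ is the operator (3.6) for $+m$. The transpose of (3.11) gives

$$
\bar\eth^2\Phi_{lm}-12iM\nu\,\tilde\varepsilon_{lm}=C_{lm}\,\bar\varepsilon_{lm}.\tag{3.15}
$$

Multiply (3.9) by $\tilde\varepsilon_{lm}$ and integrate by parts on the sphere. The result is

$$
\int\tilde\varepsilon_{lm}\,\mathcal Z\,dA=C_{lm}\eta_{lm}+\tfrac12\langle DY_{lm},h\rangle-Q_{\xi_{lm}}[h,b],
$$

with the generator

$$
\begin{aligned}
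\xi_{lm}&=\frac{\rho_{lm}-Y_{lm}\cdot\beta}{\kappa}\,\chi+Y_{lm},\qquad Y^A_{lm}=2i\,\epsilon^{AB}D_B\Phi_{lm},\\
\rho_{lm}&=\left(D^2+\tfrac{2\Lambda}3\right)\Phi_{lm}+4Me^{-im\varphi}L_-\!\left[\zeta^{-1}L_-(wS_{lm})\right].
\end{aligned}\tag{3.16}
$$

Since $\mathcal Z$ vanishes on stationary data, $\xi_{lm}$ satisfies (3.2) with $t^{AB}=\frac12C_{lm}\bar\varepsilon_{lm}e^Ae^B$.

We still have to show that $C_{lm}\ne0$.

- If $a=0$, then $C_{lm}=(l-1)l(l+1)(l+2)$.
- If $m=0$, Eq. (A.2) gives $C(\hat\lambda)=w\,\partial_x^4\,w$. The function $wS_{l0}$ has double zeros at $x=\pm1$, so $C_{l0}\int S_{l0}^2\,dx=\int[(wS_{l0})'']^2dx>0$.
- If $\nu\neq0$, suppose that $C_{lm}=0$. Then $t=0$, and the real and imaginary parts of $Y_{lm}$ solve the homogeneous system (3.3). By (3.4) they are Killing fields, which implies $\bar\eth^2\Phi_{lm}=0$. Equation (3.15) then forces $\tilde\varepsilon_{lm}=0$, a contradiction.

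The incoming term of (3.5) is evaluated with (3.15) and $\langle DY_{lm},h\rangle=\int\Phi_{lm}(\eth^2\bar\eta-\bar\eth^2\eta)\,dA$. We arrive at the main result:

$$
\boxed{\;\eta^+_{lm}=\frac1{C_{lm}}\left[H^-_{\xi_{lm}}-H^+_{\xi_{lm}}+\int\left(\Phi_{lm}\,\eth^2\bar\eta^--12iM\nu\,\tilde\varepsilon_{lm}\,\eta^-\right)dA\right].\;}\tag{3.17}
$$

The integral is absent when there is no incoming soft graviton. The remaining component of the memory follows directly from (2.2): $q^{AB}\mathcal M^+_{AB}=\frac2\kappa\int T_{\mu\nu}\chi^\mu\chi^\nu\,dv$.

To state (3.17) for amplitudes, we work at lowest order in the gravitational coupling. The Heisenberg field is then a free incoming field plus the solution sourced by $T_{\mu\nu}$ with no incoming radiation. Take its matrix element between two matter states, with the free gravitons in a state of vanishing mean field. This matrix element solves the linear equations with source $\langle{\rm out}|T_{\mu\nu}|{\rm in}\rangle$ and has $\eta^-=0$. Its positive frequency part on $\mathcal H^+$ is the one-graviton amplitude. Whenever it obeys the fall-off conditions and has integrable shear, (3.17) gives

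$$
\boxed{\;\lim_{\omega\to m\Omega_H^+}(\omega-m\Omega_H)\,\langle{\rm out}|a_{lm}\,\mathcal S|{\rm in}\rangle=-\frac{i}{C_{lm}}\,\langle{\rm out}|H^+_{\xi_{lm}}\mathcal S-\mathcal S\,H^-_{\xi_{lm}}|{\rm in}\rangle .\;}\tag{3.18}
$$

The amplitude for $a'_{lm}$ has the analogous pole at $\tilde\omega=0$, with $\xi_{lm}$ and $C_{lm}$ conjugated. For hard particles that can be treated as pointlike, the soft factor is

$$
\frac{i}{(\omega-m\Omega_H)\,C_{lm}}\sum_j\sigma_j\left[\frac{E_j}{\kappa}\left(\rho_{lm}-Y_{lm}\cdot\beta\right)-Y^A_{lm}\,p_{jA}\right]_{x_j}.\tag{3.19}
$$

Here $E_j=-\chi\cdot p_j$ is the corotating energy, and $\sigma_j=\pm1$ for a particle crossing $\mathcal H^\pm$ at $x_j$. The motion and interactions of the particles outside the horizon do not enter.

The denominator can be checked against bulk perturbation theory. For $\Lambda=0$ we have $2Mr=r^2+a^2$ and $a\nu(m-a\nu)=\nu^2r^2$, so (3.12) implies

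$$
|C|^2=\lambda^2(\lambda+2)^2+8a\nu(m-a\nu)\lambda(5\lambda+6)+96a^2\nu^2\lambda+144a^2\nu^2(m-a\nu)^2+144M^2\nu^2 .
$$

This is the radial Teukolsky–Starobinsky constant [16] at $\omega=m\Omega_H$, although the radial equation was never used.

### 3.5 The non-rotating limit in position space

For $a=0$ the modes can be summed. Let $\mathcal E$ and $\Pi_A$ be the net energy and momentum per unit area, defined by $H^+_\xi-H^-_\xi=\int(Y\cdot\Pi-F\mathcal E)\,dA$. Write $\eta^+=\eth^2(V_e-iV_m)$ with real electric and magnetic potentials. In this limit $\Phi_{lm}$ is proportional to a scalar harmonic, and $\rho_{lm}=(D^2+2/r^2)\Phi_{lm}$. For $\eta^-=0$ and $l\ge2$, Eq. (3.17) becomes

$$
D^2V_e=\frac{\mathcal E}\kappa,\qquad D^2\left(D^2+\frac2{r^2}\right)V_m=2\operatorname{curl}\Pi .\tag{3.20}
$$

Let $\mathbf n$ be the unit radial vector. Modulo $l\le1$, the Green functions of the two operators are $\frac1{4\pi}\ln(1-\mathbf n\cdot\mathbf n')$ and $\frac{r^2}{8\pi}(1-\mathbf n\cdot\mathbf n')\ln(1-\mathbf n\cdot\mathbf n')$. Restoring $G$, particles with orbital angular momenta $\mathbf L_j$ produce

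$$
V_e=\frac{2G}\kappa\sum_j\sigma_jE_j\ln(1-\mathbf n\cdot\mathbf n_j),\qquad
V_m=-2G\sum_j\sigma_j(\mathbf L_j\cdot\mathbf n)\ln(1-\mathbf n\cdot\mathbf n_j).\tag{3.21}
$$

For one plunging particle and $\kappa=1/4M$, this is Eq. (27) of [11], which was obtained there by solving the Teukolsky equation.

### 3.6 Hard gravitons

Gravitational waves act as hard particles at second order. We return to a general background and consider a vacuum solution with horizon metric $q+\epsilon\gamma+\epsilon^2h+\dots$. Suppose that the first order data vanish at $B$ and at the far ends, so that there is no linear memory. Suppose also that the second order data obey the fall-off conditions, with the source (3.22) below.

By (2.2), $\gamma$ is trace-free. With a dot denoting $\partial_s$, the terms of order $\epsilon^2$ are

$$
\begin{aligned}
\Theta&:\quad\partial_s\left(\tau-\tfrac14\gamma_{AB}\gamma^{AB}\right),\\
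\Theta_{AB}\Theta^{AB}&:\quad\tfrac14\dot\gamma_{AB}\dot\gamma^{AB},\\
D^B\Theta_{AB}&:\quad\tfrac12D^B\dot h_{AB}-\tfrac12D_B\left(\gamma^{BC}\dot\gamma_{CA}\right)-\tfrac14\dot\gamma^{BC}D_A\gamma_{BC}.
\end{aligned}
$$

The correction to $\Theta$ is a total derivative and drops out on integration. The integrated equations (2.1) are thus the linear ones for $(h,b)$, with the source

$$
T_{ss}=\tfrac14\dot\gamma_{AB}\dot\gamma^{AB},\qquad
T_{sA}=\tfrac14\dot\gamma^{BC}D_A\gamma_{BC}+\tfrac12D_B\left(\gamma^{BC}\dot\gamma_{CA}\right).\tag{3.22}
$$

Integrating the last term by parts in $x^A$ and in $s$ gives

$$
H^\pm_\xi=-\frac14\int_{\mathcal H^\pm}(\mathcal L_\chi\gamma)^{AB}(\mathcal L_\xi\gamma)_{AB}\,ds\,dA .\tag{3.23}
$$

Equations (3.5) and (3.17) hold unchanged with this hard charge. They determine the nonlinear horizon memory from the first order wave alone, for any spin.

As an application, let an initially undisturbed Schwarzschild black hole absorb an electric wave with $(l,m)=(2,\pm2)$. On the horizon the wave has the form

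$$
\eta_1\equiv\tfrac12\gamma_{AB}e^Ae^B=A(v)(1-x)^2e^{2i\varphi}+\bar A(v)(1+x)^2e^{-2i\varphi}.
$$

The non-axisymmetric terms in $T_{sA}$ are proportional to $A\dot A$ or its conjugate, so they integrate to zero. For $Y=f(x)\partial_\varphi$, the spin weight two component of $\mathcal L_Y\gamma$ is $f\partial_\varphi\eta_1+i(1-x^2)f'\eta_1$. Hence $H^+_Y$ is a constant multiple of $\operatorname{Im}\int\bar A\dot A\,dv$ times

$$
\begin{aligned}
&\int_{-1}^1\Big\{(1-x)^4\left[2f+(1-x^2)f'\right]+(1+x)^4\left[2f-(1-x^2)f'\right]\Big\}dx\\
&\qquad=12\int_{-1}^1f\,(1-x^2)(1+3x^2)\,dx .
\end{aligned}
$$

The choice $f=1$ gives the absorbed angular momentum $J$, which fixes the constant:

$$
\Pi_\varphi=\frac{15J}{64\pi r^2}(1-x^2)(1+3x^2).
$$

The $l\ge2$ part of $\operatorname{curl}\Pi=-\Pi_\varphi'/r^2$ is $\frac{9J}{8\pi r^4}P_3(x)$, where $P_3$ is the Legendre polynomial. Equation (3.20), with $G$ restored, then yields

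$$
V_m=\frac3{20}\,GJ\,P_3(\cos\theta).\tag{3.24}
$$

At second order the magnetic memory is a pure axisymmetric octupole. It depends on the wave profile only through $J$, and it vanishes when $J=0$.

This is the configuration evolved in [12]. There the magnetic memory is cubic in the amplitude for packets without angular momentum, and acquires a quadratic $(3,0)$ component for packets with it. Their magnetic potential equals $V_m$ up to sign. For unit-normalized harmonics, (3.24) predicts

$$
|B_{30}|=\frac3{10}\sqrt{\frac\pi7}\;G|J|\simeq0.201\,G|J| .
$$

The final dimensionless spin reported in Section IV C of [12] is $5.48\times10^{-3}$. Neglecting the change of mass, which matters only at higher order, we obtain $|B_{30}|/M^2\simeq1.10\times10^{-3}$. The value reported for the same run is $1.10\times10^{-3}$.

## 4 Concluding remarks

We have shown that the soft gravitons on a non-extremal horizon are fixed by the Ward identities of supertranslations and volume-preserving superrotations. For Kerr–(A)dS the resulting soft factor is explicit at every non-extremal spin. A pure supertranslation has no shear term in its flux (2.11), in line with the observation of [10]. The relation to the trace-free memory appears when the superrotations and the charges at the far ends are included.

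Two points about the scope deserve comment. The first is that (3.19) does not reduce at $a=0$ to the Weinberg-like factor of [7, 8]. Those works define the radiative field on a surface where the angular trace of the perturbation vanishes. By (2.2), such a surface cannot remain null while energy crosses it. Their soft mode is therefore a different quantity from the integrated shear of the event horizon, which is what we compute and what [11, 12] measure.

The second concerns the assumptions. The return to equilibrium is a fall-off condition here, and we have not proved it from initial data. For Kerr–(A)dS its role can be stated exactly. If the far-end data exist but are not stationary, the right side of (3.17) acquires the term $C_{lm}^{-1}\int\tilde\varepsilon_{lm}(\mathcal Z^+-\mathcal Z^-)\,dA$, where $\mathcal Z^\pm$ are the far-end values of (3.9). The theorem thus holds for all modes if and only if $\mathcal Z^+=\mathcal Z^-$. Graviton loops and subleading soft orders are not treated. Neither are extremal horizons, where the factor $1/\kappa$ in (3.19) signals a different infrared behaviour.

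## Appendix: Factorization of the soft operator

We prove (3.11). Since $P\bar\zeta/\zeta=w/\zeta^2$, conjugation by $w$ turns it into

$$
\mathcal O\equiv w^2\zeta^{-2}L_+^2\zeta^4L_-^2\zeta^{-2}=C\big(w\hat\lambda w^{-1}\big)+12iM\nu\,\frac{\bar\zeta^2}{\zeta^2}.\tag{A.1}
$$

Put $\mu=k/P$, $c=a\nu$ and $g=\zeta'/\zeta$. Then $g'=-g^2$, $w\mu=k\Sigma$ and $(w\mu)'=2cx$. We also set $N=wg\mu=cx-i\nu r$.

First we move the powers of $\zeta$ through the derivatives, and then use $L_+-L_-=2\mu$:

$$
\begin{aligned}
w^{-2}\mathcal O&=\left(L_+^2+4gL_++2g^2\right)\left(L_-^2-4gL_-+6g^2\right)\\
&=L_+^2L_-^2+4gL_+(L_--L_+)L_-+g^2\left(6L_+^2-8L_+L_-+2L_-^2\right)\\
&=L_+^2L_-^2-8L_+\,g\mu\,L_-+24g^2\mu^2+12g^2\mu'.
\end{aligned}\tag{A.2}
$$

Next let $U=w^2L_+w^{-1}L_-=wL_+L_--w'L_-$. For any function $f$,

$$
w^2L_+\frac fwL_-=fU+f'wL_-,\qquad
L_+L_-=w^{-1}L_-w^2L_+w^{-1}+\frac{w''-4cx}{w}.\tag{A.3}
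$$

Apply the second relation to the two middle factors of $L_+^2L_-^2$. Then apply the first with $f=w''-4cx-8N$. In terms of $\psi=\frac12w''-6cx$ this function is $2\psi+8i\nu r$, and

$$
\mathcal O=U^2+(2\psi+8i\nu r)U+2\psi'wL_-+24N^2+12w^2g^2\mu'.\tag{A.4}
$$

The commutator $[U,\psi]=2\psi'wL_-+2k\Sigma\psi'+w\psi''-w'\psi'$ allows us to complete the square. With $V=U+\psi$,

$$
\begin{aligned}
\mathcal O&=V^2+8i\nu r\,V+\mathcal R,\\
\mathcal R&=-8i\nu r\psi-2k\Sigma\psi'-w\psi''+w'\psi'-\psi^2+24N^2+12w^2g^2\mu'.
\end{aligned}\tag{A.5}
$$

It remains to evaluate the function $\mathcal R$, using $w=1+(\alpha-1)x^2-\alpha x^4$. Apart from the last term, its parts of degree zero, one and two in $k$ are

$$
\begin{aligned}
-\tfrac12ww''''+\tfrac12w'w'''-\tfrac14(w'')^2&=12\alpha-(1-\alpha)^2,\\
-4i\nu rw''-k\Sigma w'''+6c\,(xw''-w')&=8i\nu r(1-\alpha)+24k\alpha x\bar\zeta^2,\\
48i\nu rcx+12ck\Sigma-36c^2x^2+24N^2&=-12\nu^2r^2 .
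\end{aligned}
$$

For the last term, (2.7) and $\bar\zeta^2-\zeta^2=4iarx$ give

$$
12w^2g^2\mu'=12a^2k\,\bar\zeta^2P'=-24k\alpha x\bar\zeta^2+12iM\nu\left(\frac{\bar\zeta^2}{\zeta^2}-1\right).
$$

The terms in $x\bar\zeta^2$ cancel, so

$$
\mathcal O-12iM\nu\frac{\bar\zeta^2}{\zeta^2}=V^2-(1-\alpha)^2+8i\nu r\,(V+1-\alpha)+12\alpha-12\nu^2r^2-12iM\nu .
$$

By (3.10), $V+1-\alpha=-w\hat\lambda w^{-1}$. The right side is therefore $C(w\hat\lambda w^{-1})$, which proves (A.1).

## References

[1] S. Weinberg, "Infrared photons and gravitons," Phys. Rev. 140 (1965) B516.

[2] T. He, V. Lysov, P. Mitra and A. Strominger, "BMS supertranslations and Weinberg's soft graviton theorem," arXiv:1401.7026.

[3] A. Strominger and A. Zhiboedov, "Gravitational memory, BMS supertranslations and soft theorems," arXiv:1411.5745.

[4] L. Donnay, G. Giribet, H. A. González and M. Pino, "Supertranslations and superrotations at the black hole horizon," arXiv:1511.08687; "Extended symmetries at the black hole horizon," arXiv:1607.05703.

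[5] S. W. Hawking, M. J. Perry and A. Strominger, "Soft hair on black holes," arXiv:1601.00921.

[6] P. Cheng and P. Mao, "Soft theorems in curved spacetime," arXiv:2206.11564.

[7] P. Mao, K.-Y. Zhang and B. Zhou, "Near horizon linearized gravity and soft theorem," arXiv:2311.03773.

[8] K.-Y. Zhang, "Near-horizon linearized gravity and soft graviton theorem in $D>3$," arXiv:2612.23180.

[9] J.-P. Zhuge and P. Cheng, "Near-horizon soft theorems from local Ward identities," arXiv:2609.39288; F. Feleppa, N. Gaddam and N. Groenenboom, "The black hole IR triangle for scalar QED," arXiv:2611.33271; N. Gaddam, "Classical proof of the black hole soft photon theorem," arXiv:2612.00205.

[10] A. A. Rahman and R. M. Wald, "Black hole memory," arXiv:1912.12806.

[11] A. Cipriani, L. Donnay, C. Heissenberg and L. Herres, "Memory at the horizon," arXiv:2612.02377.

[12] J. Du, D. Kong, P. Mao, Y. Tian and H. Zhang, "Characteristic-characteristic evolution and nonlinear memory at black hole horizons and null infinity," arXiv:2612.24812.

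[13] T. Damour, Thèse de doctorat d'État, Université Paris VI (1979); E. Gourgoulhon, "A generalized Damour–Navier–Stokes equation applied to trapping horizons," arXiv:gr-qc/0508003; L. Donnay and C. Marteau, "Carrollian physics at the black hole horizon," arXiv:1903.09654.

[14] R. F. Penna, "Near-horizon BMS symmetries as fluid symmetries," arXiv:1703.07382; V. Chandrasekaran, É. É. Flanagan and K. Prabhu, "Symmetries and charges of general relativity at null boundaries," arXiv:1807.11499.

[15] J. Lewandowski and T. Pawłowski, "Geometric characterizations of the Kerr isolated horizon," Int. J. Mod. Phys. D 11 (2002) 739; D. Dobkowski-Ryłko, J. Lewandowski and T. Pawłowski, "The Petrov type D isolated null surfaces," Class. Quantum Grav. 35 (2018) 175016.

[16] S. A. Teukolsky and W. H. Press, "Perturbations of a rotating black hole. III," Astrophys. J. 193 (1974) 443; R. Teixeira da Costa and M. Casals, "The Teukolsky–Starobinsky constants: facts and fictions," arXiv:2102.06734.
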